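# Moment Stability of the Ornstein-Uhlenbeck Process with Fluctuating Matrix Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear Langevin equations in any dimension whose damping matrix is perturbed by fractional Gaussian noise. The matrices need not commute and the noise need not be weak. For Hurst index $H<1/2$, the moment Lyapunov exponent is shown to exist and to obey a variational principle. Its slopes at zero and infinity are identified, which gives necessary and sufficient conditions for the stability of some, and of all, moments. Its positive zero is the tail index of the stationary state. For $H>1/2$, the growth of the logarithm of every moment on the scale $t^{2H}$ is determined exactly. The stability of all moments, known for the overdamped oscillator when $H<1/2$, fails for every positive mass $m$. The critical order is then comparable to $m^{-2H}$ as $m\to0$.

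## 1. Introduction

The oscillator with randomly varying parameters is a standard model of a system in a fluctuating environment. It appears in wave propagation, population dynamics and the theory of mechanical resonators [1,2]. Its moments can grow even when almost every undriven trajectory decays, so their stability is a central question.

The oscillators with random frequency and with random damping are

$$m\ddot y+\dot y+[\mu_\circ+\epsilon\xi(t)]y=\eta(t),\tag{1}$$

$$m\ddot y+[1+\epsilon\xi(t)]\dot y+\mu_\circ y=\eta(t).\tag{2}$$

Here $m,\mu_\circ,\epsilon>0$, and $\eta$ is white noise independent of $\xi$. Dropping the inertial term in (1) gives

$$\dot y=-[\mu_\circ+\epsilon\xi(t)]y+\eta(t).\tag{3}$$

Eab and Lim [3] solved (3) for fractional Gaussian noise $\xi=\dot B$, where $B$ is fractional Brownian motion with $\langle B(t)^2\rangle=|t|^{2H}$. The $p$-th moment of its propagator is $\exp(-p\mu_\circ t+p^2\epsilon^2t^{2H}/2)$. All moments are therefore stable when $H<1/2$, whatever the value of $\epsilon$, and none is stable when $H>1/2$.

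For white and Markovian noise there is a general theory in any dimension. It connects moment exponents with almost sure exponents [4,5] and with deterministic control problems [6]. Power-law tails are well understood for independent or Markovian coefficients [7–9]. For fractional noise, the moment results known to us rest on explicit solutions of scalar or commuting equations [3,10–12]. Work on noncommuting systems concerns almost sure exponents and pathwise stability [13–15]. Equations (1) and (2) are noncommuting, and the generator methods of [4–6] do not apply to them.

The aim of this paper is to obtain the corresponding moment theory for

$$\dot x=[A+\xi(t)N]x+\Sigma\eta(t),\qquad x(0)=x_\circ\in\mathbb R^d,\tag{4}$$

with arbitrary real matrices $A,N$ and vector white noise $\eta$. Section 3 treats $H<1/2$ (Theorems 1 and 2), and Section 4 treats $H>1/2$ (Theorem 3). Section 5 gives the stability criteria, the stationary tail and the consequences for (1) and (2) (Theorems 4 and 5). The stability results of [3] for $H\ne1/2$ are the case $d=1$.

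## 2. Ornstein-Uhlenbeck Process with Matrix Multiplicative Noise

The letters $c,C$ denote positive constants that may change from line to line. Put $A_r=e^{-rN}Ae^{rN}$. For a continuous path $b$, define

$$G_b(t|s)=e^{b(t)N}Y_b(t|s)e^{-b(s)N},\qquad \partial_tY_b=A_{b(t)}Y_b,\quad Y_b(s|s)=I.\tag{5}$$

This is the Doss–Sussmann construction [16,17]. The matrix $G_b(t|s)$ depends only on the increments of $b$ in $[s,t]$. It is continuous in $b$ for the uniform norm, and $G_b(t|u)G_b(u|s)=G_b(t|s)$. For smooth $b$ it is the propagator of $A+\dot bN$. It thus gives the Stratonovich solution for every $H$.

We take $B$ two-sided and omit the subscript when $b=B$. The solution of (4) and its covariance given $B$ are $x(t)$ and $Q(t|0)$, where

$$x(t)=G(t|0)x_\circ+\int_0^tG(t|u)\Sigma\eta(u)\,du,\qquad Q(t|s)=\int_s^tG(t|u)\Sigma\Sigma^\top G(t|u)^\top du.\tag{6}$$

Since $x(t)$ is conditionally Gaussian,

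$$c_p\|Q(t|0)\|^{p/2}\le\langle|x(t)|^p\mid B\rangle\le C_p\bigl(\|G(t|0)\|^p+\|Q(t|0)\|^{p/2}\bigr).\tag{7}$$

Write $Q_{\min}$ for the smallest eigenvalue of $Q$. For $s\le s'\le t'\le t$,

$$Q(t|s)\ge Q_{\min}(t'|s')\,G(t|t')G(t|t')^\top.\tag{8}$$

In all statements about $x(t)$ and $Q$ we assume that the thermal noise reaches the whole system:

**(C)** No proper subspace of $\mathbb R^d$ containing the range of $\Sigma$ is invariant under both $A$ and $N$.

For an interval $I$, let $n_b(I)$ be the largest number of nonoverlapping subintervals over each of which $b$ has an increment of modulus at least 1. Put

$$D_b(I)=\sup_{[s,t]\subset I}\log\max\{\|G_b(t|s)\|,\|G_b(t|s)^{-1}\|\}.$$

This quantity is nonnegative and subadditive over adjacent intervals.

**Lemma 1.** (a) *In any operator norm with $\|e^{sN}\|\le e^{r|s|}$ for all real $s$,*

$$D_b(I)\le r\,[n_b(I)+1]+e^{2r}\|A\||I|.\tag{9}$$

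(b) *If the spectral radius of $M$ exceeds $R>0$, then $\|M_k\cdots M_1\|\ge cR^k$ for all $k$ and all $M_i$ in some neighbourhood of $M$.*

*Proof.* (a) Cut $[s,t]$ each time $b$ has moved by 1 from its value at the previous cut, as in [18]. There are at most $n_b(I)+1$ pieces. On each, normalize $b$ to start at zero and apply Gronwall's inequality to (5).

(b) Split $\mathbb C^d=E_1\oplus E_2$ spectrally, with $E_1$ belonging to the eigenvalues of largest modulus. Increasing $R$, we may assume that the other eigenvalues have modulus below $R$. In suitable norms, $|Mx_1|\ge(R+\delta)|x_1|$ and $|Mx_2|\le(R-\delta)|x_2|$ for some $\delta>0$. A matrix close to $M$ then sends each vector with $|x_2|\le|x_1|$ to one with $|x_2'|\le R|x_1|\le|x_1'|$. Iterate. ∎

We use three standard Gaussian facts (see [19] for background). The oscillation of $B$ satisfies

$$P(\operatorname{osc}_IB\ge r)\le C\exp(-cr^2|I|^{-2H}).\tag{10}$$

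If $\dot h$ is square integrable with compact support, the Cameron–Martin norm of $h$ is given by

$$\|h\|_H^2=C_H\int|\widehat{\dot h}(\omega)|^2|\omega|^{2H-1}d\omega.\tag{11}$$

If $P(B\in E)\ge c_0>0$, the Cameron–Martin formula and Chebyshev's inequality give

$$P(B-h\in E)\ge\tfrac12c_0\exp\bigl(-\tfrac12\|h\|_H^2-\sqrt{2/c_0}\,\|h\|_H\bigr).\tag{12}$$

## 3. Ornstein-Uhlenbeck Process with Antipersistent Fractional Gaussian Noise

In this section $H<1/2$. The following decoupling inequality, of the type introduced in [20], takes the place of independence.

**Lemma 2.** *If $f_k\ge0$ are functions of the increments of $B$ in nonoverlapping intervals $I_1,\dots,I_n$, then*

$$\Bigl\langle\prod_kf_k\Bigr\rangle\le\prod_k\langle f_k^2\rangle^{1/2}.\tag{13}$$

*Proof.* Let $Z$ be planar white noise. We use the representation of Takenaka [21],

$$B(t)-B(s)=\sqrt{H(1-2H)}\iint_{u<u'}\bigl[1_{(s,t]}(u)-1_{(s,t]}(u')\bigr](u'-u)^{H-1}Z(du,du').$$

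The right side is additive in $(s,t]$ and has variance $(t-s)^{2H}$, as required.

Let $I_0$ be the complement of the given intervals. The restrictions of $Z$ to the cells $I_i\times I_j$ are independent, and $f_k$ depends only on cells with $i=k$ or $j=k$. Each cell therefore enters at most two factors. Finner's generalized Hölder inequality [22] states that (13) holds for functions of independent variables when each variable enters at most two factors. ∎

**Lemma 3.** *For every $q>0$,*

$$\log\langle e^{qD([0,t])}\rangle\le C_q(1+t).\tag{14}$$

*There is also $c_1>0$, depending only on $H$, such that for $0<\sigma\le1$,*

$$\log\bigl\langle\exp\{c_1\sigma^{-2}n_{\sigma B}([0,1])\}\bigr\rangle\le Ce^{-c/\sigma^2}.\tag{15}$$

*Proof.* Let $S_j$ count the dyadic cells of length $2^{-j}$ in $[0,1]$ on which $\sigma B$ oscillates by at least $1/2$. A counted interval with length in $(2^{-j-1},2^{-j}]$ overlaps such a cell. Each cell overlaps at most three of these intervals. Hence $n_{\sigma B}([0,1])\le3\sum_{j\ge0}S_j$.

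Apply Hölder's inequality over $j$ with weights $w_j=(1-2^{-H})2^{-Hj}$. Then apply (13) and (10) at each level:

$$\log\langle e^{qn_{\sigma B}([0,1])}\rangle\le\sum_jw_j\log\langle e^{3qS_j/w_j}\rangle\le C\sum_j2^j\exp\bigl(Cq2^{Hj}-c\,4^{Hj}\sigma^{-2}\bigr).$$

The series converges for every $q$. It gives (15) when $q=c_1\sigma^{-2}$ with $c_1$ small. Now (14) follows from (9), subadditivity and (13). ∎

### 3.1. Existence of the moment exponent

Put $\alpha=1/2-H$ and $F_t(b)=\log\|G_b(t|0)\|$. With a two-sided Brownian motion $W$, one has [23]

$$B(t)=\int k_t\,dW,\qquad k_t(u)=c_H\bigl[(t-u)_+^{-\alpha}-(-u)_+^{-\alpha}\bigr].$$

Adding $v\,dt$ to $dW$ adds the path $Kv(t)=\int k_tv\,du$ to $B$. Since $\alpha>0$, direct integration gives $K1=0$.

Let $\mathcal E=L^2(\mathbb R,(1+|u|)^{-1-\alpha}du)$. The functionals $v\mapsto Kv(t)$ are bounded on $\mathcal E$ and norm continuous in $t$. Weak convergence in $\mathcal E$ therefore implies locally uniform convergence of $Kv$.

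A *drift* is a process $v$ that is progressively measurable for a filtration in which $W$ is a Brownian motion. We use two facts from [24].

* The law of $W+\int v$ has relative entropy at most $\frac12\langle\int v^2\rangle$ with respect to Wiener measure.
* Every law with a positive density and finite entropy is obtained in this way with equality, by Föllmer's drift.

These facts extend to the time interval $(-\infty,T]$, because $\int_{-\infty}^te^{u/2}dW(u)$ is a Brownian motion in the time $e^t$. We also use the entropy inequality: under a law of relative entropy $S$, the mean of $\phi$ is at most

$$S+\log\langle e^\phi\rangle.\tag{16}$$

Call a drift *stationary* if $(dW,v\,dt)$ is jointly stationary and $J(v)=\frac12\langle\int_0^1v^2\rangle$ is finite. Put $\lambda(v)=\inf_{\ell>0}\ell^{-1}\langle F_\ell(B+Kv)\rangle$.

**Theorem 1.** *For all $A,N$ and $p>0$, the following limit exists and is finite:*

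$$\Lambda(p):=\lim_{t\to\infty}\frac1t\log\langle\|G(t|0)\|^p\rangle=\max_{v\ \mathrm{stationary}}\{p\lambda(v)-J(v)\}.\tag{17}$$

The upper bound follows the scheme of the subadditive variational principle [25]. The lower bound needs an additional construction. The remote past of $v$ cannot simply be discarded, since a small change in the factors may greatly reduce the norm of a matrix product. We reproduce its effect exactly, at negligible cost.

*Proof. Lower bound.* Let $v$ be stationary. By the mean ergodic theorem, $R^{-1}\int_{-R}^0v$ converges in $L^2$ to a shift-invariant variable $\bar v$. It is measurable with respect to the past at every time. Subtracting $\bar v$ leaves $Kv$ unchanged and does not increase $J$, so assume $\bar v=0$. For $\varphi\in L^1(\mathbb R)$,

$$\Bigl\|\int\varphi(u)v(\ell u)\,du\Bigr\|_{L^2}\le\sqrt{2J(v)}\,\|\varphi\|_1.\tag{18}$$

The left side tends to zero as $\ell\to\infty$. For step functions this is the ergodic theorem, and (18) extends it to every $\varphi$.

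Fix $\delta>0$. For $0\le t\le\ell$ define

$$r(t)=-\alpha c_H\int_{-\infty}^{-\delta\ell}(t-u)^{-1-\alpha}v(u)\,du,\qquad w(t)=\frac{\sin\pi\alpha}{\pi c_H}\int_0^t(t-u)^{\alpha-1}r(u)\,du,$$

and put $w=0$ elsewhere. On $[0,\ell]$, the function $r$ is the derivative of $K(v1_{(-\infty,-\delta\ell)})$. The beta integral gives $Kw(t)=\int_0^tr$ there. Thus

$$v'=v1_{[-\delta\ell,\ell]}+w$$

satisfies $Kv'=Kv$ on $[0,\ell]$. It is a drift, since $w$ is known at time zero.

Apply (18) with $\varphi(u)=(s-u)^{-1-\alpha}1_{u<-\delta}$ for $s\in[0,1]$. Dominated convergence gives $\langle\int_0^\ell r^2\rangle=o(\ell^{1-2\alpha})$. By Young's convolution inequality,

$$\Bigl\langle\int w^2\Bigr\rangle\le C\ell^{2\alpha}\Bigl\langle\int_0^\ell r^2\Bigr\rangle=o(\ell).$$

So $W+\int v'$ has entropy at most $(1+\delta)\ell J(v)+o(\ell)$. By (14) and (16), $F_\ell(B+Kv)$ is integrable and

$$\log\langle e^{pF_\ell(B)}\rangle\ge p\langle F_\ell(B+Kv)\rangle-(1+\delta)\ell J(v)-o(\ell).$$

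Letting $\ell\to\infty$ and then $\delta\to0$, the lower limit in (17) is at least $p\lambda(v)-J(v)$.

*Upper bound.* Let $\overline\Lambda$ be the upper limit in (17), which is finite by (14). Write $\langle\cdot\rangle_T$ for the mean under the law with density proportional to $e^{pF_T}$. Its entropy is

$$S_T=p\langle F_T\rangle_T-\log\langle e^{pF_T}\rangle.$$

Using (16) with $\phi=2pF_T$, we obtain for $T\ge1$

$$S_T\le\log\langle e^{2pF_T}\rangle-2\log\langle e^{pF_T}\rangle\le CT.$$

Choose a sequence $T\to\infty$ along which $\overline\Lambda$ is attained and $S_T/T\to S$. Realize the tilted law by a drift $v_T$ with $\frac12\langle\int v_T^2\rangle=S_T$. Shift the increments of $W$ and $B$, and the drift, by an independent time uniform on $[0,T]$. Call the result $(\tilde W_T,\tilde B_T,\tilde v_T)$. For every interval $I$,

$$\Bigl\langle\int_I\tilde v_T^2\Bigr\rangle\le2|I|S_T/T.$$

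The quadruples $(\tilde W_T,\tilde B_T,\int_0^\cdot\tilde v_T,\|\tilde v_T\|_{\mathcal E})$ are therefore tight in $C(\mathbb R)^3\times\mathbb R$. By Skorokhod's theorem, we may assume that a subsequence converges almost surely. Then $\tilde v_T\to v$ weakly in $\mathcal E$, and $\tilde B_T+K\tilde v_T\to B+Kv$ locally uniformly.

The joint law of $(W,B)$ is unchanged in the limit. Independence of the future increments of $W$ from the joint past is preserved by weak convergence. A further shift by $s$ changes the law of the shifted processes by at most $2|s|/T$ in total variation. Hence $v$ is a stationary drift, and Fatou's lemma gives $J(v)\le S$.

Fix $\ell$, and let $\tau_t$ denote the time shift. Cover $[s,T]$ by consecutive blocks of length $\ell$ and average over $s\in[0,\ell)$. Submultiplicativity gives

$$F_T\le\frac1\ell\int_0^TF_\ell\circ\tau_t\,dt+D([0,\ell])+D([T,T+\ell]).\tag{19}$$

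By (14) and (16), each boundary term has tilted mean at most $(S_T+C_{q,\ell})/q$ for every $q$. These means are therefore $o(T)$.

To pass to the limit in the integral, put $g_R=(|F_\ell|-R)_+$. Apply (16) and (13) to $q$ times the sum of $g_R$ over the same blocks, and average over $s$. For $T\ge\max(\ell,1)$,

$$\langle g_R(\tilde B_T+K\tilde v_T)\rangle\le\frac{C\ell+\log\langle e^{2qg_R(B)}\rangle}{q}.$$

Letting $R\to\infty$ and then $q\to\infty$ shows that $F_\ell(\tilde B_T+K\tilde v_T)$ is uniformly integrable. Thus (19) yields

$$\overline\Lambda\le p\,\ell^{-1}\langle F_\ell(B+Kv)\rangle-J(v)$$

for every $\ell$. So $\overline\Lambda\le p\lambda(v)-J(v)$, which together with the lower bound proves (17). ∎

### 3.2. Low and high moments

The increments of $B$ are ergodic. By Kingman's theorem and (14), $t^{-1}F_t(B)$ converges almost surely and in mean to a constant $\lambda$. Define also

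$$\lambda_*=\sup\bigl\{T^{-1}\log\operatorname{spr}G_h(T|0):\ T>0,\ h\in C^1[0,T],\ h(0)=h(T)=0\bigr\},$$

where spr is the spectral radius. This is the supremum of the Floquet exponents obtained when $\xi$ is replaced by a periodic function of mean zero.

Over $\mathbb C$, bring $A$ and $N$ simultaneously to block triangular form, with diagonal pairs $(A^{(i)},N^{(i)})$ that have no nontrivial common invariant subspace.

**Theorem 2.** *The function $\Lambda$ is convex, $\Lambda(p)/p$ is nondecreasing, and*

$$\lim_{p\to0}\frac{\Lambda(p)}p=\lambda,\qquad\lim_{p\to\infty}\frac{\Lambda(p)}p=\lambda_*.$$

*Moreover, $\lambda_*<\infty$ if and only if each $N^{(i)}$ is diagonalizable and its eigenvalues have a common real part.*

*Proof.* Convexity follows from Hölder's inequality, and monotonicity from $\Lambda(0)=0$. Jensen's inequality and (13) give, for every $\ell$,

$$p\lambda\le\Lambda(p)\le\frac1{2\ell}\log\langle\|G(\ell|0)\|^{2p}\rangle.\tag{20}$$

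Divide by $p$, let $p\to0$ and then let $\ell\to\infty$. This proves the first limit.

*Lower bound at infinity.* Take $h,T$ as in the definition of $\lambda_*$, and $0<R<\operatorname{spr}G_h(T|0)$. Let $h_k$ consist of $k$ consecutive copies of $h$, and vanish elsewhere. Splitting (11) at $|\omega|=1$ gives

$$\|h_k\|_H^2\le C(\|h_k\|_2^2+\|\dot h_k\|_2^2)\le Ck.$$

For symmetric sets $E$ one has $P(B-h\in E)\ge e^{-\|h\|_H^2/2}P(B\in E)$. The small ball estimate states that $P(\sup_{[0,1]}|B|\le r)\ge\exp(-Cr^{-1/H})$ for $0<r\le1$. Both are in [19]. For fixed $\delta>0$ and all $0<\sigma\le1$, they give

$$P\Bigl(\sup_{[0,kT]}|\sigma B-h_k|\le\delta\Bigr)\ge e^{-Ck/\sigma^2}.\tag{21}$$

Take $\sigma=1$ and $\delta$ small. On this event, Lemma 1(b) gives $\|G(kT|0)\|\ge cR^k$. Hence $T\Lambda(p)\ge p\log R-C$, and $\lim_{p\to\infty}\Lambda(p)/p\ge\lambda_*$.

*The algebraic criterion.* If every $N^{(i)}$ has the stated form, the diagonal blocks of $A_r$ are bounded in $r$. Then $\lambda_*<\infty$ by Gronwall's inequality.

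Conversely, suppose $\lambda_*<\infty$, and work in one diagonal block. Let $\mathcal A$ be the complex span of the matrices $Y_h(t|0)$, with $t\ge0$ and $h$ a step function. It is an algebra containing $I$ and $A$. Adding $r$ to $h$ conjugates $Y_h$ by $e^{rN}$, so $[N,\mathcal A]\subset\mathcal A$.

Thus $\mathfrak g=\mathcal A+\mathbb CN$ is a Lie algebra acting irreducibly, and $[\mathfrak g,\mathfrak g]\subset\mathcal A$. An irreducible complex linear Lie algebra is the sum of its derived algebra and its centre, which consists of scalars [26, §19.1]. Therefore $N\in\mathcal A$. By Burnside's theorem, $\mathcal A$ is the full matrix algebra.

We next use a trace argument familiar from the theory of the joint spectral radius. Each $Y_h(t|0)$ is a limit of propagators of smooth paths vanishing at both ends. Hence $|\operatorname{tr}Y_h(t|0)|\le d\,e^{\lambda_*t}$. Choose a basis $Y_1,Y_2,\dots$ of $\mathcal A$ among these matrices. Products correspond to concatenated step functions, so

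$$\|Y_h(t|0)\|\le C\max_j|\operatorname{tr}(Y_h(t|0)Y_j)|\le Ce^{\lambda_*t},\tag{22}$$

uniformly in $h$ and $t$.

In particular, each $e^{-rN}Y_je^{rN}$ is bounded in $r$. Conjugation by $e^{rN}$ is then bounded on all matrices, so $\|e^{rN}\|\|e^{-rN}\|$ is bounded. The Jordan form shows that $N$ is diagonalizable, with eigenvalues of equal real part.

*Upper bound at infinity.* We may assume $\lambda_*<\infty$. By approximation, (22) holds in every diagonal block for continuous paths. Expand $Y_b$ by variation of constants in the strictly block triangular part of $A_{b(t)}$. The expansion stops after at most $d-1$ steps. Since $\|A_r\|\le Ce^{C|r|}$, for $b(0)=0$ we get

$$\|G_b(t|0)\|\le C(1+t)^{d-1}\exp\Bigl(\lambda_*t+C\sup_{[0,t]}|b|\Bigr).$$

By (10), $\log\langle\exp(q\sup_{[0,t]}|B|)\rangle=O(t^{2H})=o(t)$. Hence $\Lambda(p)\le p\lambda_*$. ∎

## 4. Ornstein-Uhlenbeck Process with Persistent Fractional Gaussian Noise

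Now let $H>1/2$, and let $\rho$ be the largest value of $|\operatorname{Re}z|$ over the eigenvalues $z$ of $N$.

**Theorem 3.** *For all $A,N$ and $p>0$,*

$$\lim_{t\to\infty}\frac{\log\langle\|G(t|0)\|^p\rangle}{t^{2H}}=\lim_{t\to\infty}\frac{\log\langle|x(t)|^p\rangle}{t^{2H}}=\frac{p^2\rho^2}2.$$

*Proof. Upper bound.* For $0<\kappa<1$, consider the truncated variation (see [27])

$$V_t=\sup\sum_i\bigl(|B(t_i)-B(s_i)|-\kappa\bigr).$$

The supremum runs over finite, possibly empty, families of nonoverlapping intervals $[s_i,t_i]\subset[0,t]$. Since $|z|-\kappa\le z^2/\kappa$, the variable $V_1$ is at most $\kappa^{-1}$ times the squared $\frac12$-Hölder norm of $B$. It is therefore integrable. Cutting at an integer costs at most $\kappa$, so $\langle V_t\rangle\le C(1+t)$.

Also, $V_t$ is a supremum of Gaussian variables. Their variances are at most $t^{2H}$, because the increments are positively correlated. Gaussian concentration gives

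$$\log\langle e^{qV_t}\rangle\le Cq(1+t)+q^2t^{2H}/2.\tag{23}$$

For $r>\rho$, the norm $\sup_se^{-r|s|}|e^{sN}x|$ satisfies the hypothesis of Lemma 1(a). Since $n_B([0,t])\le V_t/(1-\kappa)$,

$$\log\langle e^{pD([0,t])}\rangle\le\frac{p^2r^2t^{2H}}{2(1-\kappa)^2}+C(1+t).$$

Use (7) and $\|Q(t|0)\|\le Cte^{2D([0,t])}$. Letting $r\downarrow\rho$ and $\kappa\downarrow0$ gives both upper bounds.

*Lower bound.* Jensen's inequality gives $\log\langle\|G(t|0)\|^p\rangle\ge-C(1+t)$. For $t\ge1$, (7) gives $\langle|x(t)|^p\rangle\ge c\langle\|Q(t|t-1)\|^{p/2}\rangle$, a positive constant. This settles the case $\rho=0$.

Let $\rho>0$. By the symmetry of $B$ we may assume $\operatorname{spr}e^N=e^\rho$. Put $h(s)=p\rho\langle B(s)B(t)\rangle$. Then $\|h\|_H=p\rho t^H$ and $h(t)=p\rho t^{2H}$. On $[0,t]$,

$$\dot h(s)=p\rho H\,[s^{2H-1}+(t-s)^{2H-1}]\ge p\rho Ht^{2H-1}.$$

Take $L$ from Lemma 4 in the Appendix. Define $\tilde h$ by setting the derivative of $h$ to zero on $[0,L]$. The removed derivative has Fourier transform $O(t^{2H-1}\min(1,|\omega|^{-1}))$. By (11), $\|\tilde h\|_H\sim p\rho t^H$. Also $\tilde h(t)\sim p\rho t^{2H}$.

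Cut $[L,t]$ where $\tilde h$ takes integer values. The pieces have length $O(t^{1-2H})$. For any fixed $\delta>0$, (10) shows that, with probability tending to one, $B$ oscillates by less than $\delta$ on every piece. By (5), the propagator of $B+\tilde h$ over each complete piece is then close to $e^N$. On the last piece it has a bounded inverse. For any $\rho'<\rho$ and small $\delta$, Lemma 1(b) gives

$$\|G_{B+\tilde h}(t|L)\|\ge c\,e^{\rho'\tilde h(t)}.$$

The shift does not affect $[0,L]$. With probability at least $1/2$ we therefore have this bound together with $Q_{\min}(L|0)\ge c$ and $D([0,L])\le C$. By (7), (8) and (12), both logarithmic moments are at least

$$\bigl(p^2\rho\rho'-\tfrac12p^2\rho^2-o(1)\bigr)t^{2H}.$$

Let $\rho'\uparrow\rho$. ∎

## 5. Stability

For $H>1/2$, every moment is unstable as soon as $N$ has an eigenvalue off the imaginary axis. For $H<1/2$, call the $p$-th moment stable if $\Lambda(p)<0$.

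**Theorem 4.** *Let $H<1/2$.*

(a) *For every $p>0$, $\lim_{t\to\infty}t^{-1}\log\langle|x(t)|^p\rangle=\max\{\Lambda(p),0\}$.*

(b) *Some moment is stable if and only if $\lambda<0$. In that case there is $p_c\in(0,\infty]$ such that $\Lambda<0$ on $(0,p_c)$ and $\Lambda>0$ on $(p_c,\infty)$. Moreover, $p_c=\infty$ if and only if $\lambda_*\le0$.*

(c) *If $\lambda<0$, then $\langle|x(t)|^p\rangle$ is bounded for $p<p_c$, and $x(t)$ converges in law to a stationary state $x_\infty$ with*

$$\lim_{r\to\infty}\frac{\log P(|x_\infty|>r)}{\log r}=-p_c.$$

*Proof.* Part (b) follows from Theorem 2. For its last assertion, note that a convex function bounded above on $[0,\infty)$ is nonincreasing.

By stationarity we may work on $[-t,0]$. Put $Z_j=\|G(0|-j)\|e^{D([-j-1,-j])}$. Then $\|Q(0|-t)\|\le C\sum_{0\le j<t}Z_j^2$, so

$$\|Q(0|-t)\|^{p/2}\le C\sum_{0\le j<t}(1+j)^pZ_j^p.$$

Hölder's inequality, (14) and the continuity of $\Lambda$ give $\limsup j^{-1}\log\langle Z_j^p\rangle\le\Lambda(p)$. With (7), this proves the upper bound in (a) and the boundedness in (c).

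For $p<p_c$, it also shows that $x_\infty=\int_{-\infty}^0G(0|u)\Sigma\eta(u)\,du$ exists and has a finite $p$-th moment. Since $G(0|-t)\to0$ in probability, $x(t)$ converges in law to $x_\infty$. Markov's inequality gives the upper bound on the tail.

For the lower bounds, fix $\delta>0$ and let $E_t=\{Q_{\min}(-t|-t-\delta t)\ge e^{-\delta t}\}$. By Lemma 4, $P(E_t^c)$ decays faster than every exponential. On $E_t$, (8) gives

$$\|Q(0|-t-\delta t)\|\ge e^{-\delta t}\|G(0|-t)\|^2.\tag{24}$$

By the Cauchy–Schwarz inequality, $E_t^c$ contributes negligibly to $\langle\|G(0|-t)\|^p\rangle$. So the lower limit in (a) is at least $(\Lambda(p)-p\delta/2)/(1+\delta)$. It is also nonnegative, since $\langle\|Q(0|-t)\|^{p/2}\rangle$ is positive and nondecreasing. This proves (a).

Finally, suppose $p_c<\infty$. Choose $p>p_c$ at which $\Lambda$ is differentiable, and put $s=\Lambda'(p)>0$. Under the law tilted by $\|G(0|-t)\|^p$, Chernoff's bound shows that $t^{-1}\log\|G(0|-t)\|\to s$ in probability. Since $\Lambda(p)>0$, for large $t$

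$$P\bigl(\|G(0|-t)\|\ge e^{(s-\delta)t}\bigr)\ge\tfrac12\langle\|G(0|-t)\|^p\rangle e^{-p(s+\delta)t}\ge e^{-p(s+\delta)t}.$$

Intersect this event with $E_t$ and use (24). As $x_\infty$ is conditionally Gaussian,

$$P\bigl(|x_\infty|>e^{(s-2\delta)t}\bigr)\ge c\,e^{-p(s+\delta)t}.$$

Let $\delta\to0$, and then let $p\downarrow p_c$ through points of differentiability. ∎

For equation (3), $\lambda=\lambda_*=-\mu_\circ$, so $p_c=\infty$, as found in [3]. This behaviour is exceptional. For $d\ge3$, almost every pair $(A,N)$ is irreducible, with eigenvalues of $N$ that do not all have the same real part. For such a pair, Theorem 2 shows that high moments grow exponentially. This remains true when $N$ is multiplied by any nonzero number and when any multiple of $I$ is subtracted from $A$.

The same instability occurs for the oscillators, with $x=(y,\dot y)$.

**Theorem 5.** (a) *If $H<1/2$, then $\Lambda(p)/p\to\infty$ for both (1) and (2), for all $m,\mu_\circ,\epsilon>0$.*

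(b) *Let $H<1/2$ and fix $\mu_\circ,\epsilon$ in (1). For all sufficiently small $m$, one has $\lambda<0$ and*

$$c\,\epsilon^{-2}m^{-2H}\le p_c\le C\,\epsilon^{-2}m^{-2H},$$

*where $c,C>0$ depend only on $H$.*

(c) *If $H>1/2$, then $\log\langle\|G(t|0)\|^p\rangle\sim p^2\epsilon^2t^{2H}/(2m^2)$ for (2). For (1), it lies between two positive multiples of $t^{(2+2H)/3}$ for large $t$.*

The last exponent also occurs for the wave equation with fractional noise [28].

*Proof.* Put

$$A^\circ=\begin{pmatrix}0&1\\0&-1\end{pmatrix},\qquad N^\circ=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$

(a) The matrix $N$ equals $(\epsilon/m)N^\circ$ in (1) and $\operatorname{diag}(0,-\epsilon/m)$ in (2). Its eigenvectors lie on the coordinate axes, and neither axis is invariant under $A$. Both pairs are therefore irreducible and satisfy (C). Both violate the criterion of Theorem 2.

(b) Measure time in units of $m$, which does not change $p_c$. By self-similarity, the homogeneous equation becomes

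$$y''+y'+g'y=0,\qquad g(t)=at+\sigma B(t),\quad a=m\mu_\circ,\quad\sigma=\epsilon m^H.$$

Its propagator is $G_g$ for the pair $(A^\circ,N^\circ)$.

This pair also has $\lambda_*=\infty$. Fix a path $h$ vanishing at $0$ and $T$ with $\operatorname{spr}G_h(T|0)>1$. For small $a$, (21) and Lemma 1(b) give $\Lambda(p)\ge cp-C/\sigma^2$. Thus $\Lambda(p)>0$ once $p$ exceeds a constant times $\sigma^{-2}$.

For the other direction, let $z=y'/y$. Suppose $|z|\le1/8$ at the start of a unit interval. If $g$ is constant there, the explicit solution has $|z|\le1/7$ throughout and $|z|\le1/(7e)$ at the end. By continuity, there is an absolute $\vartheta\in(0,1/2]$ with the following property. Whenever $\operatorname{osc}g\le2\vartheta$, the solution $y$ does not vanish on the interval, and $|z|\le1/8$ at its end.

Take $m$ so small that $a,\sigma\le\vartheta$. Put $n_j=n_{\sigma B/\vartheta}([j,j+1])$, and call $[j,j+1]$ good if $n_j=0$. The property above holds on good intervals. The Riccati equation $z'=-z-z^2-g'$ gives

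$$(\log|y|+z+g)'=-z^2\le0.$$

In integrated form, this holds for continuous $g$ by approximation. Apply it to the two solutions starting from $(1,\pm1/8)$. Over any run $[s,t]$ of good intervals we obtain

$$\log\|G_g(t|s)\|\le C-[g(t)-g(s)].$$

On any other unit interval, $n_g\le n_j$ and $n_j\ge1$. By (9), the logarithm of the norm and the modulus of the increment of $g$ are both at most $Cn_j$. The number of good runs in $[0,k]$ is at most $1+\sum_{j<k}n_j$. Hence

$$\log\|G_g(k|0)\|\le C-ak-\sigma B(k)+C\sum_{j<k}n_j.$$

The Cauchy–Schwarz inequality, (13) and $k^{2H}=o(k)$ now give

$$\Lambda(p)\le-pa+\tfrac14\log\langle e^{4Cpn_0}\rangle.$$

Take $p=c_2\sigma^{-2}$ with $c_2$ small. By (15), the last term is at most $Ce^{-c/\sigma^2}$, while $pa=c_2\mu_\circ\epsilon^{-2}m^{1-2H}$. So $\Lambda(p)<0$ for small $m$. This proves (b).

(c) Theorem 3 covers (2). For (1), use the coordinates $(ky,\dot y)$ with $k=\beta t^{(2H-1)/3}$ and $\beta>0$. This changes logarithms of norms by $O(\log t)$. The system now has a constant matrix of norm $O(k)$, noise matrix $N^\circ$ and driving path $b=\epsilon B/(mk)$. For large $t$ and $\kappa=1/2$, we have $n_b([0,t])\le CV_t/k$. So (9) and (23) give the upper bound $C(kt+t^{2H}/k^2)$.

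For the lower bound, shift $B$ by the path with derivative $-(mk^2/\epsilon)1_{[0,t]}$. By (11), its squared norm is $Ck^4t^{2-2H}$. By (10), with probability tending to one, the shifted propagators over successive intervals of length $1/k$ are all close to $\exp\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This matrix has spectral radius $e$. Lemma 1(b) and (12) give the lower bound $pkt/2-Ck^4t^{2-2H}$ for large $t$, with $C$ independent of $\beta$. Choose $\beta$ small. ∎

## 6. Conclusion

For antipersistent fractional noise, two numbers decide moment stability in any dimension. Some moment is stable exactly when the almost sure exponent $\lambda$ is negative. All moments are stable exactly when, in addition, no periodic perturbation of mean zero produces exponential growth. If such a perturbation exists and $\lambda<0$, the stationary state has a finite tail index $p_c$. Inertia always allows this parametric resonance, so the unconditional stability of the overdamped model holds only at $m=0$.

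For persistent noise with $\rho>0$, the leading growth of the moments depends only on the spectrum of $N$.

Several questions remain. The stationary tail is obtained here on the logarithmic scale, and $p_c$ is characterized by (17) without a closed formula. For $H>1/2$ and $\rho=0$, the order of growth has been found only for the oscillator (1). It would also be of interest to treat several independent multiplicative noises, for which (5) is not available.

## Appendix: Lower Bound for $Q(t|s)$

**Lemma 4.** *Assume (C). For every $H$, there is $L>0$ such that $Q_{\min}(L|0)>0$ almost surely. If $H<1/2$, then also*

$$\lim_{t\to\infty}t^{-1}\log P\bigl(Q_{\min}(t|0)<e^{-t}\bigr)=-\infty.$$

*Proof.* For a continuous path $h$ on $[0,L]$, the range $R(h)$ of $Q_h(L|0)$ is the span of the spaces $G_h(L|u)\operatorname{ran}\Sigma$, $0\le u\le L$. Choose $L$ and $h$ so that its dimension is maximal.

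Continue $h$ by any path $g$, with propagator $G_g$. The new range contains both $G_gR(h)$ and $\operatorname{ran}\Sigma$. Maximality forces $G_g^{-1}\operatorname{ran}\Sigma\subset R(h)$. The span of all the spaces $G_g^{-1}\operatorname{ran}\Sigma$ contains $\operatorname{ran}\Sigma$. It is invariant under $e^{-tA}$ and $e^{-t(A+N)}$, hence under $A$ and $N$. By (C), $R(h)=\mathbb R^d$.

On $[0,L]$, expand $B=\sum_i\zeta_ie_i$ in an orthonormal Cameron–Martin basis, with independent standard normal $\zeta_i$. The series converges uniformly almost surely. The span of the $e_i$ is dense among continuous paths starting at zero, so we may take $h$ in that span.

Put $B_k=\sum_{i>k}\zeta_ie_i$. Given $B_k$, the determinant of $Q(L|0)$ is real analytic in $\zeta_1,\dots,\zeta_k$. For large $k$, it is not identically zero on the event $\det Q_{h+B_k}(L|0)\ne0$, whose probability tends to one. A nonzero analytic function vanishes only on a null set. This proves the first claim.

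Now let $H<1/2$ and fix $M>0$. Apply (14) with $q=4M+4$. For small $\beta\in(0,1)$, it gives

$$P\bigl(D([t-\beta t,t])>t/4\bigr)\le Ce^{-Mt}.$$

The interval $[t-\beta t,t]$ contains $k=\lfloor\beta t/L\rfloor$ nonoverlapping blocks of length $L$. By (13), the probability that $Q_{\min}<\vartheta$ on all of them is at most $P(Q_{\min}(L|0)<\vartheta)^{k/2}$. By the first claim, this is at most $Ce^{-Mt}$ when $\vartheta$ is small enough.

Outside these two events, (8) gives $Q_{\min}(t|0)\ge\vartheta e^{-t/2}$, which exceeds $e^{-t}$ for large $t$. Since $M$ is arbitrary, the second claim follows. ∎
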